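\documentclass[aip,cha,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{asm}{Assumption}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thmm}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Hm}{\mathcal{H}_d}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Sig}{\mathbf{\Sigma}}
\newcommand{\Gam}{\mathbf{\Gamma}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\trn}{^{\top}}
\allowdisplaybreaks

\begin{document}

\title{Contraction theory: Hausdorff measures as Lyapunov functions on arbitrary invariant sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
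Matveev and Pogromsky proved that a flow is uniformly $d$-contractive if and only if the elliptic $d$-measure of some continuous Riemannian metric decays exponentially at all times. Their invariant set is compact and is the closure of its interior. We prove such an equivalence on every positively invariant Borel set of a flow in $\R^n$ with bounded Jacobian, for the ordinary Hausdorff measure as well as the elliptic one, and with a rate arbitrarily close to the true rate of contraction. The metric is bounded and Borel measurable.

We then show what continuous metrics can and cannot do. On compact sets whose relatively open parts have Hausdorff dimension $n$, the true rate for $d<n$ is given by the Lyapunov exponents, and for the elliptic measure one polynomial metric serves all $d$. On such sets, the Hausdorff measure of a continuous metric decays in a dimension $d<n$ only if the flow contracts all lengths. Finally, for all $n\ge3$ and $0<d<n$ there are uniformly $d$-contractive systems on compact sets for which no continuous metric makes either measure decay exponentially at all times.
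\end{abstract}

\maketitle

\section*{Lead paragraph}
{\bf A flow may shrink the $d$-dimensional size of every set in the long run while enlarging it for a while. A Lyapunov function for this property is a way of measuring size that decreases from the first instant. One has been known for compact invariant sets with dense interior, and it is built from coverings by ellipsoids. We show that one exists on every invariant set, including fractal and unbounded sets, and that it can be taken to be the ordinary Hausdorff measure of a Riemannian metric. The metric has to be allowed to jump: with continuous metrics, both extensions are false.}

\section{Introduction}

A contractive flow brings trajectories together \cite{LS}, and a $k$-contractive flow shrinks $k$-dimensional volumes \cite{Muld,WKM}. Conditions of real order $d$ go back to the dimension estimates of Douady and Oesterl\'e \cite{DO} and Smith \cite{Smith}, and were put into the language of contraction in \cite{WPMS}.

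Matveev and Pogromsky \cite{MP} call a flow {\em uniformly $d$-contractive} on a set $\X\subset\R^n$ if it eventually reduces the Hausdorff $d$-measure of all compact subsets of $\X$ by any prescribed factor. They assume that $\X$ is compact, positively invariant, and the closure of its interior. They show that uniform $d$-contraction is then equivalent to negativity of a sum $\Sig_d$ of Lyapunov exponents, and to a matrix inequality for a continuous Riemannian metric (Thms.~IV.1 and V.1 in \cite{MP}). Their key result, Thm.~VIII.1, adds a third equivalent property: the {\em elliptic} $d$-measure of some continuous metric decays exponentially at all times.

The assumption on $\X$ excludes invariant surfaces, fractal attractors and the whole space. Also, the measure that decays is an auxiliary one. One would like to say that, {\em on any invariant set, uniform $d$-contraction is equivalent to anytime decay of the Hausdorff measure of a Riemannian metric}. We prove this statement for bounded Borel metrics and disprove it for continuous ones. The results are as follows.
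\begin{enumerate}[{\bf i)}]
\item The statement holds with a Borel metric on every positively invariant Borel set, for both measures and at every rate short of the true rate $\Gam_d$ (Thm.~\ref{th.main}).
\item If $\X$ has local codimension $\theta<n-d$, then $\Sig_{d+\theta}-\Sig_\theta\le\Gam_d\le\Sig_d$ (Thm.~\ref{th.exp}). Consequently, for $d<n$ the three criteria of \cite{MP} hold on all compact sets with $\theta=0$, and the metric can be polynomial (Thm.~\ref{th.poly}).
\item If $\theta=0$ and $d<n$, the Hausdorff $d$-measure of a continuous metric decays only when the flow contracts that metric in every direction (Thm.~\ref{th.rigid}).
\item Without a hypothesis on $\X$, Thm.~VIII.1 of \cite{MP} fails for all $n\ge3$ and $0<d<n$. For $d=1$ and $d\ge2$, it fails on sets of arbitrarily small codimension (Thm.~\ref{th.counter}).
\end{enumerate}

Other converse results known to us concern the linearized flow rather than measures of sets. Continuous metrics adapted to all sums of Lyapunov exponents were built by Bochi \cite{Bochi}, following \cite{BN}, and in \cite{KMP,Kawan}. Anikushin \cite{Anik} uses metrics on exterior powers, and Parker and Goluskin \cite{PG} use polynomial auxiliary functions. Our polynomial metric is obtained by smoothing Bochi's midpoint construction.

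Several other tools are borrowed. Measurable adapted metrics are familiar from nonuniform hyperbolicity. Ours is built on a lacunary cross-section, a standard object for Borel flows \cite{Wagh,Slutsky}. The upper bound $\Gam_d\le\Sig_d$ is that of \cite{DO,MP}. The lower bounds rest on a construction of compact sets with prescribed distortion (Lem.~\ref{lem.implant}). It is in the tradition of the theorems on subsets of finite measure \cite[Ch.~8]{Mattila} and is combined with a zooming argument of Furstenberg's type \cite{Furst}.

{\bf Paper outline.} Section~\ref{sec.def} gives the definitions. The results are stated in Secs.~\ref{sec.main}--\ref{sec.cont}. Section~\ref{sec.pmain} proves Thm.~\ref{th.main}. Section~\ref{sec.sets} constructs the sets used in the proofs of Sec.~\ref{sec.proofs} and in the examples of Sec.~\ref{sec.ex}. Two supplementary lemmas are proven in the Appendix.

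We use the following notation:
\begin{itemize}
\item $\|\cdot\|$ is the Euclidean or spectral norm, $I$ is the unit matrix, and $B_x^r$ is the open ball of radius $r$ about $x$;
\item $\sigma_1(A)\ge\dots\ge\sigma_n(A)$ are the singular values of $A$;
\item $\omega_d(A):=\exp\int_0^d\ln\sigma_{\lceil u\rceil}(A)\,du$ for nonsingular $A$ and $d\in[0,n]$, so that $\omega_d(AB)\le\omega_d(A)\omega_d(B)$ by Horn's inequality;
\item $|\nu|$ is the total mass of a measure $\nu$;
\item $C_n$ denotes positive constants that depend only on $n$.
\end{itemize}

\section{Uniformly $d$-contractive systems and Lyapunov measures}
\label{sec.def}

We consider the system $\dot x=f(x)$ in $\R^n$, its flow $\varphi^t$, and the matrix $X(t,x):=D\varphi^t(x)$. Throughout, $d\in(0,n]$ and the following holds.

\begin{asm}
The field $f$ is continuously differentiable and $L:=\sup\|Df\|<\infty$. The set $\X$ is nonempty and Borel, and $\varphi^t(\X)\subset\X$ for all $t\ge0$.
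\end{asm}

For compact $\X$ the bound on $Df$ is no restriction, since $f$ can be cut off outside a neighborhood of $\X$.

\subsection{The two measures of a metric}

A {\em metric} on $\X$ is a Borel mapping $P$ from $\X$ to the symmetric matrices such that $c^{-1}I\le P(x)\le cI$ for some constant $c$. Its pull-back
\[
\varphi_t^*P(x):=X(t,x)\trn P(\varphi^tx)X(t,x),\qquad t\ge0,
\]
is again a metric. For a constant matrix $P$, a set $U$, and an ellipsoid $E=x+C\,\overline{B_0^1}$, we put
\[
\rad_PU:=\tfrac12\sup_{y,z\in U}\|P^{1/2}(y-z)\|,\quad
\varpi_d^P(E):=\omega_d(P^{1/2}C).
\]
The eccentricity of $E$ is $\sigma_1(C)/\sigma_n(C)$.

\begin{dfn}
The {\em Hausdorff} and {\em elliptic} $d$-measures of $K\subset\X$ in the metric $P$ are
\begin{align*}
\Hm^P(K)&:=\lim_{\ve\to0}\inf\sum_i\sup_{x\in U_i}(\rad_{P(x)}U_i)^d,\\
\pi_d^P(K)&:=\lim_{\alpha\to\infty}\lim_{\ve\to0}\inf\sum_i\sup_{x\in U_i}\varpi_d^{P(x)}(E_i).
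\end{align*}
The infima are over countable coverings of $K$ by sets $U_i\subset K$ of diameter at most $\ve$ and, in the second line, over ellipsoids $E_i\supset U_i$ of diameter at most $\ve$ and eccentricity at most $\alpha$.
\end{dfn}

We omit the index $P=I$ and write $\mm^P$ for either measure. If $P$ is continuous, $\Hm^P$ is the usual Hausdorff measure of the Riemannian metric, times $2^{-d}$. In this case $\pi_d^P$ agrees on compact sets with the Hausdorff--Riemann elliptic measure of \cite{MP}. There $P$ is evaluated at the centers of the ellipsoids, which makes no difference in the limit.

The next lemma adapts facts from \cite{DO} and \cite[Sec.~VI]{MP} to Borel metrics. It is proven in the Appendix.

\begin{lemma}
\label{lem.basic}
Let $P,Q$ be metrics and $K\subset\X$ a Borel set.
\begin{enumerate}[{\bf i)}]
\item $\mm^P$ is a Borel measure, bounded above and below by constant multiples of $\Hm$. If $P$ is constant, then
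\[
c_*\Hm^P\le\pi_d^P\le2^d\Hm^P,
\]
where $c_*=1$ for $d\le1$, and $c_*>0$ depends only on $n$ for $d>1$.
\item If $Q\le a^2P$ on $K$, then $\mm^Q(K)\le a^d\mm^P(K)$. Also,
\[
\pi_d^Q(K)\le\sup_K\omega_d(Q^{1/2}P^{-1/2})\;\pi_d^P(K).
\]
\item $\mm^P(\varphi^tK)=\mm^{\varphi_t^*P}(K)$ for all $t\ge0$.
\end{enumerate}
\end{lemma}

\subsection{The rate of contraction}

Let $g_d(t)$ be the supremum of $\Hm(\varphi^tK)/\Hm(K)$ over compact $K\subset\X$ with $0<\Hm(K)<\infty$, or zero if there are no such sets. Since $\varphi^t$ is $e^{Lt}$-Lipschitz and finite Borel measures are inner regular, $\Hm(\varphi^tK)\le g_d(t)\Hm(K)$ for all Borel $K\subset\X$ of finite measure. The function $g_d$ is submultiplicative and $g_d(t)\le e^{dLt}$. Hence the limit
\[
\Gam_d:=\lim_{t\to\infty}t^{-1}\ln g_d(t)=\inf_{t>0}t^{-1}\ln g_d(t)
\]
exists in $[-\infty,\infty)$.

\begin{dfn}
The system is {\em uniformly $d$-contractive} on $\X$ if $g_d(t)\to0$ as $t\to\infty$, or equivalently if $\Gam_d<0$.
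\end{dfn}

This is the notion of \cite{MP}, because the ball-based measure used there lies between $\Hm$ and $2^d\Hm$ on compact sets.

\begin{dfn}
The measure $\mm^P$ {\em has rate} $\beta\in\R$ if
\begin{equation}
\label{eq.rate}
\mm^P(\varphi^tK)\le e^{\beta t}\mm^P(K)
\end{equation}
for all $t\ge0$ and all Borel $K\subset\X$. It is a {\em Lyapunov measure} if it has some rate $\beta<0$.
\end{dfn}

Again, it is enough to check \eqref{eq.rate} on compact sets of finite measure. Applying \eqref{eq.rate} to $\varphi^sK$ compares any two times $s\le s+t$. So a Lyapunov measure is one that decays with an exponential intensity in the sense of \cite{MP}.

\section{Anytime contraction on arbitrary invariant sets}
\label{sec.main}

The main result needs neither compactness of $\X$ nor interior points.

\begin{thmm}
\label{th.main}
The following statements are equivalent:
\begin{enumerate}[{\bf i)}]
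\item The system is uniformly $d$-contractive on $\X$;
\item $\Hm^P$ is a Lyapunov measure for some metric $P$;
\item $\pi_d^P$ is a Lyapunov measure for some metric $P$.
\end{enumerate}
Moreover, for every $\beta\in(\Gam_d,0)$ there is a metric for which both measures have rate $\beta$. No metric gives either measure a rate below $\Gam_d$.
\end{thmm}

The proof is given in Sec.~\ref{sec.pmain}. The metric is transported by the flow along long pieces of trajectories and jumps at their ends. Section~\ref{sec.cont} shows that it cannot in general be continuous.

\section{Characterization via Lyapunov exponents and polynomial metrics}
\label{sec.exp}

By Horn's inequality, the limit
\[
\Sig_u:=\lim_{t\to\infty}\frac1t\ln\sup_{x\in\X}\omega_u[X(t,x)],\qquad u\in[0,n],
\]
exists, and $\Sig_0=0$. A {\em portion} of $\X$ is a nonempty intersection of $\X$ with an open set. The {\em local codimension} of $\X$ is
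\[
\theta:=n-\inf\{\dim_HW:\ W\text{ is a portion of }\X\}.
\]
It vanishes if $\X$ is the closure of its interior. It also vanishes for many nowhere dense sets, including some of Lebesgue measure zero.

\begin{thmm}
\label{th.exp}
We always have $\Gam_d\le\Sig_d$. If $d<n-\theta$, then
\begin{equation}
\label{eq.two}
\Sig_{d+\theta}-\Sig_\theta\le\Gam_d\le\Sig_d .
\end{equation}
In particular, $\Gam_d=\Sig_d$ if $\theta=0$ and $d<n$. Also, $\Gam_n=\Sig_n$ if every portion has positive Lebesgue measure.
\end{thmm}

The lower bound resembles the Courant--Fischer principle: a set of codimension $\theta$ can avoid at most the $\theta$ most expanding directions. Section~\ref{sec.ex} shows that it can be attained with $\theta>0$.

If a metric $P$ has the orbital derivative $\dot P$, let $\lambda_1(x)\ge\dots\ge\lambda_n(x)$ be the roots of
\[
\det\big[Df\trn P+P\,Df+\dot P-\lambda P\big]=0,
\]
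and put $\Xi_d^P(x):=\int_0^d\lambda_{\lceil u\rceil}(x)\,du$.

\begin{thmm}
\label{th.poly}
Let $\X$ be compact. Assume that $\theta=0$ if $d<n$, and that every portion has positive Lebesgue measure if $d=n$. Then the following statements are equivalent:
\begin{enumerate}[{\bf i)}]
\item The system is uniformly $d$-contractive on $\X$;
\item $\Sig_d<0$;
\item $\max_\X\Xi_d^P<0$ for some metric $P$ with polynomial entries;
\item $\pi_d^P$ is a Lyapunov measure for some metric $P$ with polynomial entries.
\end{enumerate}
Moreover, for each $\ve>0$ one polynomial metric gives $\pi_u^P$ the rate $\Sig_u+\ve$ for all $u\in(0,n]$ simultaneously.
\end{thmm}

This contains Thms.~IV.1, V.1 and VIII.1 of \cite{MP}. Both theorems are proven in Sec.~\ref{sec.proofs}.

\section{Limitations of continuous metrics}
\label{sec.cont}

The first result shows that, for a continuous metric, anytime decay of the Hausdorff measure means the same thing in every dimension $d<n$.

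\begin{thmm}
\label{th.rigid}
Let $\theta=0$, $d<n$, and let $P$ be a continuous metric. Then $\Hm^P$ has rate $\beta$ if and only if
\begin{equation}
\label{eq.lip}
\varphi_t^*P\le e^{2\beta t/d}P\quad\text{on $\X$ for all }t\ge0 .
\end{equation}
\end{thmm}

\begin{corollary}
\label{cor.rigid}
Let $\X$ be compact, $\theta=0$, and $d<n$. The infimum of the rates of $\Hm^P$ over continuous metrics is $d\,\Sig_1$. In particular, $\Hm^P$ is a Lyapunov measure for some continuous metric if and only if $\Sig_1<0$.
\end{corollary}

For example, the system $\dot x_1=0$, $\dot x_i=-x_i$ $(i\ge2)$ on $[-1,1]^n$ is uniformly $d$-contractive for all $d>1$, but has $\Sig_1=0$. A nonconstant periodic orbit in $\X$ also forces $\Sig_1\ge0$. So for $1<d<n$, the elliptic measure in Thm.~VIII.1 of \cite{MP} cannot be replaced by the Hausdorff measure.

The second result shows that the hypothesis on $\X$ in that theorem cannot be dropped either.

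\begin{thmm}
\label{th.counter}
Let $n\ge3$ and $0<d<n$, or let $n=2$ and $0<d\le1$. There is a polynomial system that is uniformly $d$-contractive on a compact positively invariant set $\X$, and for which neither $\pi_d^P$ nor $\Hm^P$ is a Lyapunov measure for any continuous metric $P$. If $d=1$ or $d\ge2$, the local codimension of $\X$ can be made arbitrarily small.
\end{thmm}

Thus the condition $\theta=0$ in Thm.~\ref{th.poly} cannot be relaxed to $\theta\le\theta_0$ with any $\theta_0>0$. Theorem~\ref{th.rigid} and its corollary are proven in Sec.~\ref{sec.proofs}, and Thm.~\ref{th.counter} in Sec.~\ref{sec.ex}.

\section{Proof of Theorem~\ref{th.main}}
\label{sec.pmain}

The proof is prefaced by two lemmas. Let $\Pi$ be the set of periodic points in $\R^n$, including the equilibria. It is an invariant $F_\sigma$ set.

\begin{lemma}
\label{lem.per}
If $\Gam_d<0$, then every Borel set $K\subset\X\cap\Pi$ with $\Hm(K)<\infty$ has $\Hm(K)=0$.
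\end{lemma}

\begin{proof}
For sets of equilibria this is clear, since $\varphi^tK=K$.

Fix $\ve>0$ with $e^{L\ve}\le3/2$. For $0\le u\le\ve$ we have $\|f(\varphi^uy)-f(y)\|\le\|f(y)\|/2$, and so
\[
\|\varphi^uy-y\|\ge u\|f(y)\|/2 .
\]
For rational $a,c>0$, let $\Pi_{a,c}$ consist of the points that have a period in $[a,a+\ve]$ and satisfy $c\le\|f\|\le1/c$ along their orbit. These closed invariant sets cover all periodic points other than equilibria. So we may assume that $K\subset\Pi_{a,c}$.

Let $x,y\in K$ have periods $p\le q$ in $[a,a+\ve]$, and put $x':=\varphi^tx$, $y':=\varphi^ty$. Since $\varphi^qx'=\varphi^{q-p}x'$ and $\varphi^qy'=y'$,
\[
c(q-p)/2\le\|\varphi^qx'-x'\|\le(e^{Lq}+1)\|x'-y'\|.
\]
Put $j:=\lceil t/p\rceil$ and $u:=jp-t\in[0,p)$. Then $x=\varphi^ux'$ and $y=\varphi^{u+j(q-p)}y'$. Hence
\begin{align*}
\|x-y\|&\le e^{Lp}\|x'-y'\|+j(q-p)/c\\
&\le C(1+t)\|x'-y'\|,
\end{align*}
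where $C$ does not depend on $x,y,t$. It follows that $\Hm(K)\le C^d(1+t)^dg_d(t)\Hm(K)$. The factor tends to zero as $t\to\infty$.
\end{proof}

The next lemma is a version of the cross-section theorem for Borel flows \cite{Wagh,Slutsky}. For a smooth flow its proof is short.

\begin{lemma}
\label{lem.clock}
For every $T>0$ there is a Borel function $\tau:\R^n\setminus\Pi\to[0,4T]$ such that
\[
t+\tau(\varphi^tx)-\tau(x)\in\{0\}\cup(T,\infty)
\]
for all $x\notin\Pi$ and $t\ge0$.
\end{lemma}

\begin{proof}
Let $x\notin\Pi$, and let $D$ be a small closed disc centered at $x$ in the hyperplane orthogonal to $f(x)$. Then $\varphi^tD\cap D=\emptyset$ for $0<|t|\le T$. For small $|t|$ this holds by transversality, and for the other $t$ because $\varphi^tx\ne x$. The set $\varphi^{[-T,T]}D$ is a neighborhood of $x$. Choose countably many such discs $D_j$ for which these neighborhoods cover $\R^n\setminus\Pi$, and put
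\[
S_1:=D_1,\quad S_{j+1}:=S_j\cup\big(D_{j+1}\setminus\varphi^{[-T,T]}S_j\big).
\]
For a compact interval $J$ of length at most $T$, the flow maps $J\times D_j$ homeomorphically onto its image. So all $S_j$, their union $S$, and the sets $\varphi^{[u,v]}S$ are Borel.

Distinct visits of a trajectory to $S$ are more than $T$ apart in time. Every point of $D_j$ is within time $T$ of $S$, so every point outside $\Pi$ is within time $2T$ of $S$. Hence $\tau(x):=\min\{t\ge0:\varphi^tx\in S\}$ is Borel and at most $4T$. Both $\tau(x)$ and $t+\tau(\varphi^tx)\ge\tau(x)$ are times of visits of the trajectory of $x$ to $S$.
\end{proof}

{\bf Proof of Theorem~\ref{th.main}:}
If $\mm^P$ has rate $\beta$, then $g_d(t)\le Ce^{\beta t}$ by i) in Lem.~\ref{lem.basic}, and so $\Gam_d\le\beta$. It remains to construct a metric for a given $\beta\in(\Gam_d,0)$.

By the same comparison, there is $T>0$ such that for both measures
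\begin{equation}
\label{eq.T}
\mm(\varphi^uK)\le e^{\beta u}\mm(K)\qquad\forall u\ge T
\end{equation}
whenever $K\subset\X$ is a Borel set of finite measure. For $s\ge0$ we introduce the metric
\[
G_s(x):=e^{-2\beta s/d}X(s,x)\trn X(s,x).
\]
By Lem.~\ref{lem.basic}, $\mm^{G_s}(K)=e^{-\beta s}\mm(\varphi^sK)$. So \eqref{eq.T}, applied to $\varphi^sK$, gives
\begin{equation}
\label{eq.jump}
\mm^{G_{s'}}(K)\le\mm^{G_s}(K)\qquad\text{if }s'\ge s+T .
\end{equation}
Also, $G_{s'}\le e^{C|s'-s|}G_s$ for all $s,s'$, where $C:=2L+2|\beta|/d$.

Take $\tau$ from Lem.~\ref{lem.clock}, put $\tau:=0$ on $\Pi$, and define
\[
P(x):=G_{\tau(x)}(x).
\]
This is a metric, since $\tau$ is Borel and bounded. Fix $t\ge0$ and a Borel set $K\subset\X$ of finite measure. By Lem.~\ref{lem.per}, we may assume that $K\cap\Pi=\emptyset$. Put $\tau'(x):=t+\tau(\varphi^tx)$ and $P'(x):=G_{\tau'(x)}(x)$. The chain rule gives $\varphi_t^*P=e^{2\beta t/d}P'$, and therefore
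\[
\mm^P(\varphi^tK)=e^{\beta t}\mm^{P'}(K).
\]

We show that $\mm^{P'}(K)\le\mm^P(K)$. On the part of $K$ where $\tau'=\tau$, the two metrics agree. On the rest, $\tau'>\tau+T$. Given $\ve>0$, round $\tau$ down and $\tau'$ up to multiples of $\ve$. This splits the rest into finitely many Borel sets $K'$, on each of which the rounded values are constants $s$ and $s'\ge s+T$. By ii) in Lem.~\ref{lem.basic} and \eqref{eq.jump},
\begin{align*}
\mm^{P'}(K')&\le e^{Cd\ve/2}\mm^{G_{s'}}(K')\\
&\le e^{Cd\ve/2}\mm^{G_s}(K')\le e^{Cd\ve}\mm^P(K').
\end{align*}
Summing over the pieces and letting $\ve\to0$ proves \eqref{eq.rate}. \qed

\section{Compact sets with prescribed distortion}
\label{sec.sets}

To bound a rate from below, we need a set whose measure in one metric is large compared with its measure in another. This section reduces that task to finding a suitable mass distribution at a single scale.

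\begin{dfn}
Let $P_1,P_2$ be positive definite matrices and $\gamma>0$. A {\em $\gamma$-pattern of radius $r>0$} for $(P_1,P_2)$ is a measure $\eta$ that is carried by a closed $P_1$-ball of radius $r$ and satisfies
\[
|\eta|\ge\gamma r^d,\qquad\eta(U)\le(\rad_{P_2}U)^d\quad\text{for all Borel }U .
\]
\end{dfn}

If we push a $\gamma$-pattern forward by $x\mapsto z+\ell x$ and multiply it by $\ell^d$, we obtain a $\gamma$-pattern of radius $\ell r$.

\begin{dfn}
\label{def.att}
The number $\gamma$ is {\em attainable} at $p\in\X$ for $(P_1,P_2)$ if, for every neighborhood $W$ of $p$, there is a nonzero finite measure $\mu$ with compact support in $\X\cap W$ and with these properties:
\begin{enumerate}[{\bf i)}]
\item $\mu(B_x^r)\le Cr^m$ for all $x,r$, with some $C$ and $m>d$;
\item Every compact set $F$ with $\mu(F)>0$ carries $\gamma$-patterns of arbitrarily small radius, each having a bounded density with respect to $\mu$.
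\end{enumerate}
\end{dfn}

\begin{lemma}
\label{lem.implant}
Let $P,Q$ be continuous metrics, and let $\gamma$ be attainable at $p$ for $(P(p),Q(p))$. For every $\gamma'<\gamma$ there is a compact $K\subset\X$ with $0<\Hm(K)<\infty$ and
\[
\Hm^Q(K)\ge\gamma'\Hm^P(K),\qquad\pi_d^Q(K)\ge c_*\gamma'\pi_d^P(K).
\]
\end{lemma}

\begin{proof}
We shall find $K$ in the support of a measure $\mu$ from Defn.~\ref{def.att}, so in an arbitrarily small neighborhood of $p$. By continuity and ii) in Lem.~\ref{lem.basic}, we may treat $P$ and $Q$ as constant. After a linear change of coordinates, $Q=I$. Fix $\ve>0$ and call a measure $\nu$ {\em admissible} if
\begin{equation}
\label{eq.adm}
\nu(U)\le(1+\ve)(\rad U)^d
\end{equation}
for all Borel $U$. Below, all patterns are $\gamma$-patterns with bounded density with respect to $\mu$.

{\em Step 1: refinement.} Let $\nu\ne0$ be an admissible finite sum of patterns, and let $\kappa\in(0,1)$. We claim that there is an admissible finite sum $\tilde\nu$ of patterns of radius at most $\kappa$, carried by $\supp\nu$, with
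\[
(1-\kappa)^3|\nu|\le|\tilde\nu|\le|\nu| .
\]
Take $\delta>0$, to be fixed below. Partition $\R^n$ into cubes $J$ of diameter $h$, where $(1-\kappa)(1+h/\delta)^d\le1$. Consider sums $\nu'$ of patterns of radius at most $\kappa$, each carried by one of the sets $J\cap\supp\nu$, subject to two constraints:
\begin{enumerate}[(a)]
\item $\nu'(J)\le(1-\kappa)\nu(J)$ for every cube $J$;
\item $\nu'$ satisfies \eqref{eq.adm} whenever $\rad U\le\delta$.
\end{enumerate}
Every such sum is admissible. Indeed, if $\rad U>\delta$, then (a) and the admissibility of $\nu$ give
\[
\nu'(U)\le(1-\kappa)(1+\ve)(\rad U+h)^d\le(1+\ve)(\rad U)^d .
\]

Start from zero and add patterns one at a time, with repetitions allowed, while keeping (a) and (b). Each time, take a pattern whose mass is at least half of the supremum that is possible. Let $\nu'$ be the resulting finite or infinite sum. It satisfies (a) and (b). No further pattern can be added to $\nu'$, because such a pattern would have been available at every step, whereas the masses added are summable.

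Let $\mathcal B$ be the open set of points $x$ such that $\nu'(B_x^\rho)>\ve(\rho/2)^d$ for some $\rho<3\delta$. By the $5r$-covering lemma, there are disjoint balls of this kind, with radii $\rho_i$, whose fivefold enlargements cover $\mathcal B$. They satisfy $\sum\rho_i^d\le2^d|\nu|/\ve$. Since $\nu$ has a bounded density with respect to $\mu$,
\[
\nu(\mathcal B)\le C'\sum\rho_i^m\le C''\delta^{m-d},
\]
where $C''$ depends on neither $\delta$ nor $\nu'$. Fix $\delta$ so that $C''\delta^{m-d}\le\kappa|\nu|$.

Suppose that $\nu(J\setminus\mathcal B)>0$ and that (a) is strict for this $J$. Choose a compact set $F\subset(J\setminus\mathcal B)\cap\supp\nu$ with $\nu(F)>0$. Then $\mu(F)>0$, so $F$ carries patterns of arbitrarily small radius, and hence of arbitrarily small mass. Adding a small one to $\nu'$ preserves (a). It also preserves (b), because every $U$ that meets $F$ and has $\rad U\le\delta$ satisfies $\nu'(U)\le\ve(\rad U)^d$. This is a contradiction.

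So equality holds in (a) whenever $\nu(J\setminus\mathcal B)>0$. Hence $|\nu'|\ge(1-\kappa)(|\nu|-\nu(\mathcal B))\ge(1-\kappa)^2|\nu|$, and a finite partial sum of $\nu'$ serves as $\tilde\nu$.

{\em Step 2: the limit set.} Let $\nu_0$ be a single pattern, and obtain $\nu_j$ from $\nu_{j-1}$ by Step 1 with $\kappa=2^{-j}$. The supports decrease to a compact set $K$, and the masses decrease to some $w>0$. A weak limit point of the $\nu_j$ has mass $w$ and is carried by $K$. It satisfies \eqref{eq.adm} on open sets, and hence on all Borel sets. Therefore $\Hm^Q(K)\ge w/(1+\ve)$.

On the other hand, the $P$-balls of the patterns in $\nu_j$ cover $K$. Their radii $r_i\le2^{-j}$ satisfy $\sum r_i^d\le|\nu_j|/\gamma$. So both $\Hm^P(K)$ and $\pi_d^P(K)$ are at most $w/\gamma$. It remains to take $\ve$ small and to use $\pi_d^Q\ge c_*\Hm^Q$.
\end{proof}

Let $\mathcal M_m$ be the set of probability measures $\nu$ on $[0,1)^n$ such that $\nu(J)\le\ell(J)^m$ for every half-open dyadic cube $J$, where $\ell(J)$ is its side. Such a measure gives mass at most $C_nr^m$ to any set of diameter $r$.

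\begin{lemma}
\label{lem.zoom}
Let $d<m<n-\theta$. Suppose that for every $\nu\in\mathcal M_m$ there is a $\gamma$-pattern with bounded density with respect to $\nu$, and that the radii of these patterns are bounded. Then $\gamma$ is attainable at every point of $\X$.
\end{lemma}

\begin{proof}
Take $m'\in(m,n-\theta)$. By Frostman's lemma \cite[Thm.~8.8]{Mattila}, every portion of $\X$ contains the compact support of a measure $\mu\ne0$ with $\mu(B_x^r)\le r^{m'}$ for all $x,r$. Let $F$ be compact with $\mu(F)>0$. The ratio $\mu(F\cap J)/\ell(J)^m$ tends to zero uniformly as $\ell(J)\to0$. So for each $j$ it attains a positive maximum over the dyadic cubes with $\ell(J)\le2^{-j}$. For a maximizing cube, the restriction of $\mu$ to $F\cap J$, normalized and rescaled to the unit cube, belongs to $\mathcal M_m$. Scaling its pattern back gives a pattern as required.
\end{proof}

\begin{lemma}
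\label{lem.density}
Let $\theta=0$ and $d<n$. Suppose that $\psi$ is a bounded, almost everywhere continuous probability density that vanishes outside the unit $P_1$-ball, and that $\int_U\psi\le(\rad_{P_2}U)^d$ for all compact $U$. Then every $\gamma<1$ is attainable for $(P_1,P_2)$ at every point of $\X$.
\end{lemma}

\begin{proof}
Rescale $\psi\,dx$ to a $1$-pattern $\psi_0\,dx$ of radius $r_0$ inside $(0,1)^n$, and fix $\ve\in(0,1)$. By Lem.~\ref{lem.zoom}, it suffices to show that if $m$ is close to $n$, then every $\nu\in\mathcal M_m$ satisfies
\[
\int\psi_0\,d\nu\ge(1-\ve)r_0^d,\quad
\int_U\psi_0\,d\nu\le(1+\ve)(\rad_{P_2}U)^d
\]
for all compact $U\subset[0,1]^n$.

Let $\nu_j\in\mathcal M_{m_j}$ with $m_j\to n$. Since $|\nu_j|=1$, the defining inequalities force $\nu_j(J)\to\ell(J)^n$ for each dyadic $J$ in the unit cube. So $\psi_0\nu_j\to\psi_0\,dx$ weakly, and the first inequality holds for large $j$.

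Suppose that the second one fails for sets $U_j$ along a subsequence. Since $\psi_0$ is bounded and $m_j\to n>d$, the diameters of the $U_j$ stay away from zero. A Hausdorff limit point $U$ of these sets then satisfies $\int_U\psi_0\ge(1+\ve)(\rad_{P_2}U)^d>0$. This is impossible, because $\psi_0\,dx$ is a pattern.
\end{proof}

\section{Proofs of Theorems~\ref{th.exp}, \ref{th.poly}, and \ref{th.rigid}}
\label{sec.proofs}

\subsection{Proof of Theorem~\ref{th.exp}}

Lemma~\ref{lem.basic} gives $g_d(t)\le2^dc_*^{-1}\sup_\X\omega_d[X(t,\cdot)]$, and so $\Gam_d\le\Sig_d$. If $d=n$ and every portion has positive Lebesgue measure, a change of variables gives $g_n(t)=\sup_\X|\det X(t,\cdot)|$.

Now let $d<n-\theta$. Fix $p\in\X$ and $t>0$, and put $A:=X(t,p)$. Take $\vartheta\in(\theta,n-d)$, $m:=n-\vartheta$, and $\nu\in\mathcal M_m$. Let $U\subset[0,1)^n$ be a Borel set with $r:=\rad(AU)>0$. Then $U$ lies in a box whose edges are parallel to the right singular vectors of $A$ and have lengths
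\[
b_i:=\min\{\sqrt n,\,2r/\sigma_i(A)\},\qquad b_1\le\dots\le b_n .
\]
With $k:=\lfloor\vartheta\rfloor+1$, cover the box by at most $\prod_{i>k}(2b_i/b_k)$ cubes of side $b_k$. This gives
\[
\nu(U)\le C_nb_k^{k-\vartheta}\prod_{i>k}b_i=C_n\exp\int_\vartheta^n\ln b_{\lceil u\rceil}\,du .
\]
Use $b_i\le2r/\sigma_i(A)$ for $u\le\vartheta+d$, and $b_i\le\sqrt n$ for larger $u$. We obtain
\[
\nu(U)\le C_n\frac{\omega_\vartheta(A)}{\omega_{\vartheta+d}(A)}\,r^d .
\]
So a constant multiple of $\nu$ is a $\gamma$-pattern of radius $\sqrt n$ for $(I,A\trn A)$, with $\gamma=C_n^{-1}\omega_{\vartheta+d}(A)/\omega_\vartheta(A)$.

Lemmas~\ref{lem.zoom} and \ref{lem.implant}, with $P=I$ and $Q=\varphi_t^*I$, show that $g_d(t)\ge\gamma$. Letting $\vartheta\to\theta$ and varying $p$, we get
\[
g_d(t)\ge C_n^{-1}\,\frac{\sup_\X\omega_{d+\theta}[X(t,\cdot)]}{\sup_\X\omega_\theta[X(t,\cdot)]},
\]
which proves \eqref{eq.two}. \qed

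\subsection{Proof of Theorem~\ref{th.poly}}

The following lemma is proven in the Appendix.

\begin{lemma}
\label{lem.poly}
Let $\X$ be compact and $\ve>0$. There is a polynomial matrix $P$, positive definite on any prescribed ball containing $\X$, such that $\frac12\Xi_u^P\le\Sig_u+\ve$ on $\X$ for all $u\in(0,n]$.
\end{lemma}

For positive definite matrices, put
\[
\delta_u(P,Q):=\ln\omega_u(Q^{1/2}P^{-1/2}).
\]
This depends only on the eigenvalues of $P^{-1}Q$, and satisfies the triangle inequality by Horn's inequality. For a polynomial metric, $\delta_u(P,\varphi_t^*P)=\frac t2\Xi_u^P+o(t)$ as $t\to0+$, uniformly on $\X$. Subdividing $[0,t]$ gives the estimate of Smith's type \cite{Smith,MP}
\begin{equation}
\label{eq.smith}
\delta_u(P,\varphi_t^*P)\le\tfrac t2\max_\X\Xi_u^P\quad\text{on }\X .
\end{equation}
By ii) and iii) in Lem.~\ref{lem.basic}, $\pi_u^P$ therefore has rate $\frac12\max_\X\Xi_u^P$.

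Together with Lem.~\ref{lem.poly}, this proves the last claim of the theorem and the implications ii)$\Rightarrow$iii)$\Rightarrow$iv). Theorem~\ref{th.main} gives iv)$\Rightarrow$i), and Thm.~\ref{th.exp} gives i)$\Rightarrow$ii). \qed

\begin{remark}
For $d=n$, statements {\rm i)} and {\rm iv)} are equivalent on every compact $\X$. Indeed, the support of the restriction of Lebesgue measure to $\X$ is compact, positively invariant, and of full measure in $\X$. If it is nonempty, apply the above argument to it, with a ball containing $\X$ in Lem.~{\rm\ref{lem.poly}}. So for $n\ge3$, Thm.~{\rm\ref{th.counter}} covers all $d$ for which this equivalence can fail.
\end{remark}

\subsection{Proofs of Theorem~\ref{th.rigid} and Corollary~\ref{cor.rigid}}

Condition \eqref{eq.lip} is sufficient by ii) and iii) in Lem.~\ref{lem.basic}. Conversely, let $\Hm^P$ have rate $\beta$. Fix $x\in\X$ and $\beta'>\beta$. Put $P_t:=e^{-2\beta't/d}\varphi_t^*P$, and let $E_t$ be the closed unit ball of $P_t(x)$. For $0\le s<t$ and all Borel $K\subset\X$,
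\[
\Hm^{P_t}(K)\le e^{-(\beta'-\beta)(t-s)}\Hm^{P_s}(K).
\]
Lemmas~\ref{lem.density} and \ref{lem.implant} therefore imply the following.
\begin{itemize}
\item[$(*)$] No bounded, almost everywhere continuous probability density $\psi$ on $E_s$ satisfies $\int_U\psi\le r^d$ for all compact $U$, where $r:=\rad_{P_t(x)}U$.
\end{itemize}
The inequality in $(*)$ is automatic for $r\ge1$, so we consider only $r<1$.

Normalize Lebesgue measure by $\vol E_t=1$. The isodiametric inequality gives $\vol U\le r^n$. If $\vol E_s\ge1$, the uniform density on $E_s$ contradicts $(*)$. Hence $u:=1-\vol E_s>0$.

Put $\Delta:=E_s\setminus E_t$ and $w:=\vol\Delta$. For $\ve>0$, define
\[
r_0:=(1+2/\ve)^{-1/(n-d)},\qquad c:=\min\{1,(n-d)/d\}.
\]
We claim that
\begin{equation}
\label{eq.claim}
u\le cr_0^d\quad\Longrightarrow\quad w\le\ve u .
\end{equation}
Suppose that $u\le cr_0^d$ and $w>\ve u$, and consider the probability density
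\[
\psi:=\frac{\mathbf 1_{E_s}+(2u/w)\mathbf 1_\Delta}{1+u}\le1+2/\ve .
\]
If $r\le r_0$, then $\int_U\psi\le(1+2/\ve)r^n\le r^d$.

Let $r_0<r<1$. The set $\Delta$ is symmetric and lies outside $E_t$, so $U$ contains no pair of points $\pm y\in\Delta$. Thus $\vol(U\cap\Delta)\le w/2$, and
\[
\int_U\psi\le\frac{r^n+u}{1+u}.
\]
The right side is at most $r^d$ exactly when $u(1-r^d)\le r^d(1-r^{n-d})$. This holds because $1-r^{n-d}\ge c(1-r^d)$ and $u\le cr^d$. So $\psi$ contradicts $(*)$, and \eqref{eq.claim} is proven.

The volume of $E_t$ is continuous in $t$. Hence, for a fine enough partition $\{t_i\}$ of $[0,t]$, \eqref{eq.claim} gives
\[
\vol(E_{t_i}\setminus E_{t_{i+1}})\le\ve\,(\vol E_{t_{i+1}}-\vol E_{t_i}).
\]
Summing, we get $\vol(E_0\setminus E_t)\le\ve\vol E_t$. Since $\ve$ is arbitrary, $E_0\subset E_t$, which means that $P_t(x)\le P(x)$. Letting $\beta'\to\beta$ proves \eqref{eq.lip}.

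For the corollary, \eqref{eq.lip} implies $\Sig_1\le\beta/d$. Conversely, Lem.~\ref{lem.poly} and \eqref{eq.smith} with $u=1$ give \eqref{eq.lip} for $\beta=d(\Sig_1+\ve)$. \qed

\section{Examples on Cantor sets}
\label{sec.ex}

\subsection{A family of systems}

Take integers $5\le N<b$ and put $a:=\ln N/\ln b$. Let
\[
Z:=\Big\{\sum_{j\ge1}z_jb^{-j}:\ z_j\in\{0,\dots,N-1\}\Big\},
\]
and let $\mu_Z$ be the measure on $Z$ for which the digits are independent and uniform. We work on
\[
\X:=Z\times[-1,1]^{n-1}.
\]
Every portion of $\X$ has dimension $m:=n-1+a$, so $\theta=1-a$.

Let $1\le k<n$, $M>0$, and $\kappa\in\{0,1\}$, with $\kappa=0$ if $k=1$. Consider the system
\begin{equation}
\label{eq.sys}
\dot x_i=\begin{cases}
\kappa(x_2-x_2^3),&i=2\le k,\\
0,&i\le k,\ i\ne2,\\
-Mx_i,&i>k .
\end{cases}
\end{equation}
The set $\X$ is positively invariant. A subset of $Z$ of diameter $r$ can be covered by $C(r/r')^a$ intervals of length $r'\le r$. So the image under $\varphi^t$ of a subset of $\X$ of diameter $r$ can be covered by $Ce^{t[\kappa+M(a+k-1)]}$ cubes of side $e^{-Mt}r$. Here $C$ does not depend on $r$ or $t$. It follows that
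\begin{equation}
\label{eq.up}
\Gam_d\le\kappa-M(d-k+1-a).
\end{equation}

If $1\le d<n-\theta$, $\kappa=0$ and $k=\lfloor d\rfloor$, the right side equals $\Sig_{d+\theta}-\Sig_\theta$. So the lower bound in \eqref{eq.two} is attained.

\subsection{Reduction to one pattern}

Let $P$ be any continuous metric on $\X$. Write $P(0)=S\trn S$ with $S$ lower triangular, and rescale $P$ so that $S_{11}=1$. Pass to the coordinates $u=Sx$. Then $u_1=x_1$, the matrix $P(0)$ becomes $I$, and the product of $\mu_Z$ with Lebesgue measure changes only by a constant factor. The diagonal matrix $X(t,0)$ becomes a lower triangular matrix $A$ with the same diagonal. Patterns below are for the pair $(I,A\trn A)$, which represents $(P(0),\varphi_t^*P(0))$.

A {\em cell} of level $j$ is the product of a piece of $Z$ with the first $j$ digits fixed and a half-open cube of the grid with step $Nb^{-j-1}$. The cells form nested partitions of $Z\times\R^{n-1}$. After rescaling and normalization, each cell carries the same probability measure $\bar\mu$ on $[0,1)^n$.

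The measure $\bar\mu$ is the product of a measure $\bar\mu_Z$ with Lebesgue measure. The factor $\bar\mu_Z$ consists of $N$ equal copies of itself, scaled by $1/b$ and starting at the points $i/N$. So it gives an interval of length $\rho$ mass at most $\rho+2/N$. Applying this bound to the copies of scale $b^{-j}$, where $b^{-j-1}<\rho\le b^{-j}$, also gives the bound $9\rho^a$.

By martingale convergence, a set of positive product measure fills a proportion arbitrarily close to $1$ of some arbitrarily small cells. Restricting a pattern to a subset preserves its upper bounds. Taking for $\mu$ in Defn.~\ref{def.att} the product measure restricted to a small ball about $0$, we obtain the following.
\begin{itemize}
\item[$(**)$] If $m>d$ and some $\gamma$-pattern has bounded density with respect to $\bar\mu$, then every number in $(0,\gamma)$ is attainable at $0$.
\end{itemize}

\subsection{Proof of Theorem~\ref{th.counter} for $d>1$}

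Put $\kappa:=1$, $k:=\max\{2,\lfloor d\rfloor\}$, and $s:=\max\{d-k,0\}$. Choose a rational $a\in(0,1)$ with $d-n+1<a<d-k+1$. If $d\ge2$, it can be arbitrarily close to $1$. Then $m>d$, and we can choose $M$ with
\[
Ms<1<M(d-k+1-a).
\]
By \eqref{eq.up}, the system is uniformly $d$-contractive for all $N,b$ with $\ln N/\ln b=a$. Such $N$ can be arbitrarily large.

Let $r:=\rad(AU)$. Since $A$ is triangular, integrating successively in $u_n,\dots,u_1$ gives
\[
\bar\mu(U)\le C_n\min\{1,r+N^{-1},r^a\}\prod_{i\ge2}\min\{1,r/A_{ii}\}.
\]
The constant does not depend on $P$ or $N$. For $r\ge1/N$, this implies
\begin{align*}
\bar\mu(U)&\le C_n\min\{1,r\}^{k-1}\,re^{-t}\min\{1,re^{Mt}\}\\
&\le C_ne^{-t(1-Ms)}r^d .
\end{align*}
For $r<1/N$, it implies $\bar\mu(U)\le C_ne^{nMt}N^{d-m}r^d$. This gives the same bound if $N^{m-d}\ge e^{(nM+1)t}$.

Under that condition, a multiple of $\bar\mu$ is a $\gamma$-pattern with $\gamma=C_n^{-1}e^{t(1-Ms)}$. Choose first $t$ so that $\min\{1,c_*\}\gamma>2$, and then $N$. Neither choice depends on $P$. By $(**)$ and Lem.~\ref{lem.implant} with $Q=\varphi_t^*P$, for every continuous $P$ there is a compact $K\subset\X$ with $\mm^P(\varphi^tK)>\mm^P(K)$ for both measures. \qed

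\subsection{Proof of Theorem~\ref{th.counter} for $d\le1$}

Put $k:=1$, $\kappa:=0$, $M:=1$, and take $a<d$. If $d=1$, it can be arbitrarily close to $1$. Then $m>d$, and $\Gam_d\le a-d<0$ by \eqref{eq.up}. The matrix $A$ preserves the first coordinate, and $\|A^{-1}\|\le1+Ct$ for $t\le1$, where $C>0$ depends on $P$. Let $t$ be small and $\ve:=2Ct$.

In the $(u_1,u_2)$-plane, let $\eta_0$ be the uniform probability measure on the two segments
\[
u_1=\pm\tfrac12,\qquad|u_2|\le\sqrt3/2 .
\]
Let $\rho:=\rad U$. If $U$ meets only one segment, then $\eta_0(U)\le\rho/\sqrt3$. If it meets both, in sets of diameters $l_1$ and $l_2$, then $4\rho^2\ge1+(l_1+l_2)^2/4$, and so $\eta_0(U)\le\sqrt{(4\rho^2-1)/3}$. Consequently $\eta_0(U)\le\rho$ always, and $\eta_0(U)\le0.91\rho$ if $\rho\le4/5$.

Let $\eta$ be the sum of $(1-2\ve)\eta_0$ and uniform measures of mass $\ve$ on each of the two short segments
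\[
u_1=\pm1,\qquad|u_2|\le50\ve .
\]
Suppose that $r:=\rad(AU)<1$. Then $U$ meets at most one short segment, and $\rho\le(1+Ct)r$. If $\rho\le4/5$, then $\eta(U)\le0.91\rho+0.02\rho\le r$ for small $t$. If $\rho>4/5$, then
\[
\eta(U)\le(1-2\ve)\rho+\ve\le(1-\tfrac34\ve)(1+Ct)r\le r .
\]
Since $|\eta|=1$ and $d\le1$, we conclude that $\eta(U)\le(\rad AU)^d$ for all $U$. Also, $\eta$ is carried by a ball of radius $1+O(t^2)$.

Scale this pattern by $2/N$ and center it at $(2/N,\frac12,\dots,\frac12)$. Its segments then lie in the unit cube, over the points $u_1=i/N$ with $i=0,1,3,4$. Convolve it with the normalized restriction of $\bar\mu$ to a subcell at the origin of diameter at most $t^2/N$. Convolution preserves the bound on the masses of sets and enlarges the radius by a factor $1+O(t^2)$. The result has bounded density with respect to $\bar\mu$, because copies of $\bar\mu_Z$ start at all points $i/N$.

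We have found a $\gamma$-pattern with $\gamma=1-O(t^2)$. Since $c_*=1$, $(**)$ and Lem.~\ref{lem.implant} give, for each small $t$, a compact set $K$ of positive finite measure with
\[
\mm^P(\varphi^tK)\ge(1-O(t^2))\,\mm^P(K)
\]
for both measures. This excludes every rate $\beta<0$. \qed

\section{Conclusions}

On every positively invariant Borel set, uniform $d$-contraction is equivalent to anytime decay of the Hausdorff measure of a bounded Borel metric. Requiring the metric to be continuous has two costs. For $1<d<n$, the Hausdorff measure must in general be replaced by the elliptic one, and the invariant set can no longer be arbitrary. On compact sets of local codimension zero, a polynomial metric suffices for the elliptic measure.

Some questions are not settled here. Theorem~\ref{th.counter} does not cover $n=2$ with $1<d<2$. For $d<2$, $d\ne1$, its examples do not have small codimension. Finally, the measure in Thm.~\ref{th.main} is defined by a discontinuous metric tensor. We do not know whether it can always be replaced by the Hausdorff measure of a distance that is bi-Lipschitz equivalent to the Euclidean one.

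\appendix
\section{Proofs of the supplementary results}

{\bf Proof of Lemma~\ref{lem.basic}:}
{\bf ii)} The inequalities hold term by term. For the elliptic measure, use $\varpi_d^Q(E)\le\omega_d(Q^{1/2}P^{-1/2})\varpi_d^P(E)$, which is Horn's inequality.

{\bf i)} Let $P$ be constant. A set with $\rad_PU=r$ lies in a $P$-ball of radius $2r$, so $\pi_d^P\le2^d\Hm^P$. Let $E$ have $P$-semi-axes $\varsigma_1\ge\dots\ge\varsigma_n$, and put $k:=\lceil d\rceil$. Then $E$ is covered by at most $\prod_{i<k}(2\varsigma_i/\varsigma_k)$ $P$-cubes of side $2\varsigma_k$. The sum of the $d$th powers of their radii is at most $2^nn^{n/2}\varpi_d^P(E)$, which gives the lower bound. If $d\le1$, then $\varpi_d^P(E)=(\rad_PE)^d$, and we may take $c_*=1$.

For variable $P$, comparability with $\Hm$ follows from this and ii), also for each fixed $\alpha$. The set function $\Hm^P$ and the inner limit in the definition of $\pi_d^P$ are metric outer measures, and hence Borel measures. Thus $\pi_d^P$ is a decreasing limit of measures that are uniformly comparable with $\Hm$. It is countably additive by dominated convergence.

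{\bf iii)} Put $g:=\varphi^t$. It suffices to prove the inequality $\le$ for bounded $K$; the reverse one follows in the same way from $g^{-1}$. Uniformly over small sets $U\subset K$ and $x,y,z\in U$,
\[
g(y)-g(z)=Dg(x)(y-z)+o(\|y-z\|).
\]
This proves the claim for $\Hm^P$.

Let $E\supset U$ be a small ellipsoid with center $e$ and eccentricity at most $\alpha$. For fixed $\alpha$,
\[
g(E)\subset E':=g(e)+(1+o(1))Dg(e)(E-e).
\]
The eccentricity of $E'$ is at most $e^{2Lt}\alpha$. For $x\in U$, we have $\varpi_d^{P(gx)}(E')=(1+o(1))\varpi_d^{\varphi_t^*P(x)}(E)$, because $Dg(e)=Dg(x)+o(1)$. Let the diameters tend to zero, and then let $\alpha\to\infty$. \qed

\medskip
{\bf Proof of Lemma~\ref{lem.poly}:}
The functions $u\mapsto t^{-1}\ln\max_\X\omega_u[X(t,\cdot)]$ are $L$-Lipschitz, so they converge to $\Sig_u$ uniformly. Fix $T$ such that
\[
\ln\omega_u[X(T,x)]\le T(\Sig_u+\ve/2)\qquad\forall u,\ \forall x\in\X .
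\]

We first follow \cite[Sec.~4]{Bochi}. The geometric mean
\[
P\#Q:=P^{1/2}(P^{-1/2}QP^{-1/2})^{1/2}P^{1/2}
\]
is symmetric and monotone, is homogeneous of degree $1/2$ in each argument, and commutes with congruences \cite[Ch.~4]{Bhatia}. By its formula, it also commutes with exterior powers. For integer $u$, the number $e^{2\delta_u(Q,R)}$ is the least $c$ with $\wedge^uR\le c\wedge^uQ$. Hence
\[
\delta_u(P\#Q,P\#R)\le\tfrac12\delta_u(Q,R)
\]
for integer $u$, and for all $u$ by linear interpolation.

Put $t_j:=2^{-j}T$, $P_0:=I$, and $P_j:=P_{j-1}\#\varphi_{t_j}^*P_{j-1}$ on $\R^n$. Then
\[
\varphi_{t_j}^*P_j=\varphi_{t_j}^*P_{j-1}\,\#\,\varphi_{t_{j-1}}^*P_{j-1}.
\]
By induction, the continuous matrices $P_j$ satisfy
\begin{gather*}
\delta_u(P_j,\varphi_{t_j}^*P_j)\le t_j(\Sig_u+\ve/2)\quad\text{on }\X,\\
e^{-2Ls}P_j\le\varphi_s^*P_j\le e^{2Ls}P_j\quad\text{on }\R^n,\ s\ge0 .
\end{gather*}

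Next, put $R:=t_j^{-1}\int_0^{t_j}\varphi_s^*P_j\,ds$. This matrix is continuous and positive definite, and
\[
\frac{d}{dt}\varphi_t^*R\Big|_{t=0}=\frac{\varphi_{t_j}^*P_j-P_j}{t_j}.
\]
So $R$ has a continuous orbital derivative, and the left side equals $Df\trn R+R\,Df+\dot R$. Let $e^{2\ell_1}\ge\dots\ge e^{2\ell_n}$ be the eigenvalues of $P_j^{-1}\varphi_{t_j}^*P_j$, so that $|\ell_i|\le Lt_j$. Since $e^{-2Lt_j}P_j\le R\le e^{2Lt_j}P_j$, the min-max principle shows that the roots associated with $R$ are
\[
\lambda_i=\frac{e^{2\ell_i}-1}{t_j}+O(t_j)=\frac{2\ell_i}{t_j}+O(t_j).
\]
The constants depend only on $L$ and $T$. For large $j$, we get $\frac12\Xi_u^R\le\Sig_u+3\ve/4$ on $\X$ for all $u$.

It remains to approximate $R$ and $\dot R$ together, which is Friedrichs' commutator argument \cite{Fried}. By Liouville's formula, $\int\dot R\phi=-\int R\operatorname{div}(f\phi)$ for test functions $\phi$. Let $\chi_h$ be a standard mollifier and $R_h:=R*\chi_h$. Then $\dot R_h(x)-(\dot R*\chi_h)(x)$ equals
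\[
\int[R(y)-R(x)]\operatorname{div}_y\big[(f(y)-f(x))\chi_h(x-y)\big]\,dy .
\]
The divergence is supported where $\|y-x\|\le h$, and its $L^1$ norm is bounded independently of $h$. So $R_h\to R$ and $\dot R_h\to\dot R$ locally uniformly. Finally, approximate $R_h$ in $C^1$ on the prescribed ball by a symmetric polynomial matrix $P$. The roots $\lambda_i$ depend continuously on $(P,\dot P)$, which completes the proof. \qed

\end{document}
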